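\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,array}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\F{\mathbb{F}}
\newcommand\C{\mathcal{C}}
\newcommand\D{\mathcal{D}}
\newcommand\Hex{\mathcal{H}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\newcommand\M{\mathrm{M}}
\newcommand\J{\mathrm{J}}
\newcommand\HS{\mathrm{HS}}
\newcommand\McL{\mathrm{McL}}
\newcommand\Ru{\mathrm{Ru}}
\newcommand\Suz{\mathrm{Suz}}
\newcommand\Co{\mathrm{Co}}

\title{Base sizes of sporadic groups on faithful modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a covering group of an almost simple group with sporadic socle $T$. The base size of $G$ on an irreducible module is known. We determine it for every faithful completely reducible module over a finite field. More generally, we determine it for every faithful module in characteristic $p\nmid|Z(G)|$, apart from seven pairs $(T,p)$ for which we determine it to within one. The answer is a single formula in the composition factors, with three exceptions arising from the Golay codes. We also prove that $G$ has a base of size at most $3$ on every faithful module over every field.
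\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $F$ a field and $V$ a faithful $FG$-module. A set of vectors whose pointwise stabiliser is trivial is a \emph{base}, and the least size of a base is the \emph{base size} $b(G,V)$. Thus $b(G,V)=1$ precisely when $G$ has a \emph{regular orbit} on $V$.

Suppose that $G$ is a covering group of an almost simple group with sporadic socle $T$. For irreducible modules over $\F_p$, the existence of a regular orbit was decided by Goodwin \cite{Goo} and K\"ohler and Pahlings \cite{KP} when $p\nmid|G|$. Fawcett, M\"uller, O'Brien and Wilson \cite[Theorem 1.1]{FMOW} found the base size when $p\mid|G|$. Lee and Popiel \cite{LP} extended the study of regular orbits to all finite fields and to groups containing further scalars, and the ten cases they left open were treated by Rizzoli and Thomas \cite{RT}. All of this work concerns irreducible modules. In this paper we remove that hypothesis.

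Call an irreducible $\F_pG$-module $W$ \emph{non-linear} if $\dim W>1$, and in this case let $b(W)$ be the base size of the group that $G$ induces on $W$. The modules with $b(W)>1$ are recalled in Table~\ref{tab:irr}. For a faithful $\F_pG$-module $V$, let $\ell(V)$ be the number of non-linear composition factors $W$ of $V$, counted with multiplicity, and let $\beta(V)$ be the least value of $b(W)$ among them. We say that $V$ is \emph{exceptional} if either
\begin{itemize}
\item $(G,p)=(\M_{11},3)$ and these factors are $5,5^*$; or
\item $(G,p)=(\M_{24},2)$ and these factors are $11,11,11^*$ or $11,11^*,11^*$.
\end{itemize}
Here modules are named by their dimensions, and $*$ denotes duality. Define
\[
\mu(V):=\begin{cases}2&\text{if $V$ is exceptional,}\\ \lceil\beta(V)/\ell(V)\rceil&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{main}
Let $G$ be a covering group of an almost simple group with sporadic socle $T$, and let $V$ be a faithful $\F_pG$-module, where $p\nmid|Z(G)|$. Then $b(G,V)=\mu(V)$, unless $V$ is not completely reducible, $b(G,V)=\mu(V)-1$, and $(T,p)$ is one of
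\begin{equation}\label{seven}
(\M_{11},3),\ (\M_{12},2),\ (\M_{12},3),\ (\M_{22},2),\ (\M_{24},2),\ (\J_1,2),\ (\McL,3).
\end{equation}
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}\centering\small
\begin{tabular}{c >{\raggedright\arraybackslash}p{4.6cm} >{\raggedright\arraybackslash}p{7.8cm}}
\hline
$p$ & $b(W)=3$ & $b(W)=2$\\ \hline
$2$ & $(\M_{12}({:}2),10)$, $(\M_{22}({:}2),10)$, $(3.\M_{22},12)$, $(\M_{23},11)$, $(\M_{24},11)$, $(\Co_2,22)$, $(\Co_1,24)$
& $(\M_{11},10)$, $(\J_1,20)$, $(\J_2({:}2),12)$, $(3.\J_3,18)$, $(\HS({:}2),20)$, $(\McL({:}2),22)$, $(\Ru,28)$, $(3.\Suz,24)$, $(\Co_3,22)$\\
$3$ & $(2.\M_{12},6)$, $(2.\Suz,12)$, $(2.\Suz.2^+,12)$
& $(\M_{11},5)$, $(\M_{11},10)$, $(\M_{12},10)$, $(2.\M_{12},10)$, $(2.\M_{12}.2^+,10)$, $(2.\M_{12}.2^\pm,12)$, $(2.\J_2,12)$, $(2.\J_2,14)$, $(2.\J_2.2^\pm,12)$, $(2.\J_2.2^-,14)$, $(\McL({:}2),21)$, $(2.\Suz.2^-,24)$, $(\Co_3,22)$, $(\Co_2,23)$, $(2.\Co_1,24)$\\
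$5$ && $(2.\J_2,6)$, $(2.\Co_1,24)$\\
$7$ && $(6.\Suz,12)$, $(2.\Co_1,24)$\\
$11$ && $(2.\J_2,6)$\\
$13$ && $(6.\Suz,12)$\\ \hline
\end{tabular}
\caption{Pairs $(G,\dim W)$ with $W$ faithful, irreducible and $b(W)>1$}\label{tab:irr}
\end{table}

An entry of Table~\ref{tab:irr} stands for all faithful irreducible $\F_pG$-modules of that dimension, except that for $(G,p,\dim W)=(\M_{11},3,10)$ it stands only for the module on which an involution has trace $-1$.

The condition $p\nmid|Z(G)|$ holds automatically if $V$ is completely reducible or $G$ is almost simple. Theorem~\ref{main} applies to any finite field by restriction of scalars. It contains \cite[Theorem 1.1]{FMOW}, on which its proof depends.

The value $\mu(V)-1$ does occur, so the composition factors alone cannot always determine the base size. Indeed, $\M_{11}$ and $\M_{12}$ have distinguishing numbers $3$ and $4$ respectively on $12$ points (see \cite[Theorem 4.1]{GK}). Hence $b(\M_{11},\F_3^{12})=1$ and $b(\M_{12},\F_2^{12})=2$, whereas $\mu$ takes the values $2$ and $3$. We do not classify the modules with $b(G,V)=\mu(V)-1$, and when $p\mid|Z(G)|$ we prove only the first part of the following.

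\begin{cor}\label{cor}
Let $G$ be as in Theorem~$\ref{main}$, and let $V$ be a faithful $FG$-module, where $F$ is any field.
\begin{enumerate}
\item We have $b(G,V)\leq3$.
\item Suppose that the characteristic of $F$ does not divide $|Z(G)|$. If $V$ has at least three composition factors of dimension greater than $1$, and at least four when $G=\M_{24}$, then $G$ has a regular orbit on $V$.
\end{enumerate}
\end{cor}

Each of these constants is best possible.

To prove Theorem~\ref{main}, we first count fixed vectors. This count depends only on the composition factors, and it settles most cases. For $\M_{23}$ and $\J_2({:}2)$ in characteristic $2$ we construct a regular vector layer by layer. For the other groups where counting fails, we use the following result on extensions.

\begin{thm}\label{rigid}
Let $W$ be an irreducible $\F_pG$-module from Table~$\ref{tab:irr}$, where $(G,p,\dim W)$ is one of
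\begin{gather*}
(\M_{11},3,5),\ (\M_{24},2,11),\ (3.\Suz,2,24),\\ (\Co_3,2,22),\ (\Co_1,2,24),\ (2.\Co_1,3,24).
\end{gather*}
If an $\F_pG$-module has exactly $m$ non-linear composition factors, all isomorphic to $W$, then it has a section isomorphic to the direct sum $W^m$.
\end{thm}

In \S\ref{s:prelim} we fix notation and state the results that we quote. We construct regular orbits in \S\ref{s:bounds}, and rule them out for certain direct sums in \S\ref{s:golay}. Theorem~\ref{rigid} is proved in \S\ref{s:rigid}, and Theorem~\ref{main} and Corollary~\ref{cor} in \S\ref{s:main}. No new machine computation is used.

\section{Preliminaries}\label{s:prelim}

Throughout, $G/Z(G)$ is almost simple with sporadic socle $T$, and $Z(G)\leq G'$. Then $Z(G)$ is cyclic, $G'$ is quasisimple of index at most $2$, and every normal subgroup of $G$ is central or contains $G'$. Modules are finite-dimensional. Groups are named as in \cite{FMOW}. We take class sizes, maximal subgroups, and ordinary and Brauer characters from \cite{Atlas,BAtlas}, usually without comment.

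For $p\mid|G|$, Table~\ref{tab:irr} is \cite[Table 1]{FMOW}. For $p\nmid|G|$, the only modules without a regular orbit are those listed for $p=11$ (see \cite{KP} and \cite[Remark 1.4 and Theorem 1.5]{LP}), and these have base size $2$ by Lemma~\ref{estimates} below.

Note that $b(G,V)\leq k$ if and only if $G$ has a regular orbit on $V^k$. Also, lifting a vector from a section of $V$ does not enlarge its stabiliser. If $V$ is faithful and $p\nmid|Z(G)|$, then $O_p(G)=1$, so the direct sum of the composition factors of $V$ is faithful.

\begin{lemma}\label{centre}
Let $V$ be a faithful $\F_pG$-module. If $v_1,\dots,v_k\in V$ have pointwise stabiliser $K\leq Z(G)$, then some $k$ vectors have pointwise stabiliser contained in $K\cap O_p(G)$.
\end{lemma}

\begin{proof}
The homogeneous components of $V$ for $Z:=O_{p'}(Z(G))$ are $G$-invariant. Replace each zero component of $v_1$ by a non-zero vector. This does not enlarge the stabiliser, and an element of $Z$ fixing the new vector acts trivially on every component.
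\end{proof}

Let $W$ be a non-linear irreducible module and $g\in G\setminus Z(G)$ an element of prime order. By \cite[Lemma 3.4]{FOS},
\begin{equation}\label{codim}
\codim C_W(g)\geq\dim W/r(g),
\end{equation}
where $r(g)$ is the least number of $T$-conjugates of $gZ(G)$ that generate $\langle T,gZ(G)\rangle$. If $T$ is a Mathieu group or $\J_2$, then \cite[Theorem 1.3]{FMOW} gives $r(g)=3$ for involutions and $r(g)=2$ otherwise, with three exceptions: $r(g)=4$ for class 2B of $\M_{22}{:}2$ and class 2A of $\J_2$, and $r(g)=3$ for class 3A of $\J_2$.

Write $f_W(g):=|C_W(g)|/|W|$, and similarly for subgroups. The next result is established in the proof of \cite[Lemma 7.3]{FMOW}.

\begin{lemma}\label{known}
Let $W$ be a faithful module from Table~$\ref{tab:irr}$ with $p\neq11$. Then $\sum_gf_W(g)^{b(W)}<1$, where $g$ runs over the elements of prime order in $G$, unless $(G,p,\dim W)$ is listed in Theorem~$\ref{rigid}$, or $p=2$ and $G$ is one of $\M_{22}{:}2$, $\M_{23}$, $\J_2$, $\J_2{:}2$.
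\end{lemma}

For the Golay codes and the Leech lattice, see \cite[Chaps.~10 and 11]{CS}. The group $\M_{11}$ acts monomially on $\F_3^{11}$, preserving a $5$-dimensional code $\C_3$ whose non-zero words have weight $6$ or $9$. Each vector of the dual module $\D_3:=\F_3^{11}/\C_3^\perp$ has a unique representative of weight at most $2$. The stabiliser of a word of weight $6$ is a group $A_5$ with orbits of lengths $5$ and $6$ on coordinates. It is a two-point stabiliser in the action of $\M_{11}$ on the $12$ cosets of $L_2(11)$.

For $\M_{24}$, let $\C$ be the binary Golay code modulo the all-one word. Its non-zero vectors are the $759$ octads and the $1288$ complementary pairs of dodecads. The non-zero vectors of $\D:=\C^*$ are the $276$ duads and the $1771$ sextets. We write $(c,d)$ for the pairing of $c\in\C$ and $d\in\D$.

\section{Some upper bounds}\label{s:bounds}

For $K\leq G$ and a module $U$ with composition factors $W_1,\dots,W_n$, define
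\[
Q(K,U):=\sum_P\prod_{i=1}^nf_{W_i}(P),
\]
where $P$ runs over the subgroups of $K$ of prime order. The following is a variant of the standard count used in \cite[Lemma 3.2]{FMOW}. Similar sums for tuples of transitive actions are used in \cite{AB}.

\begin{lemma}\label{count}
Let $U$ be a submodule of $V$, and suppose that $K$ stabilises $v+U$. If $Q(K,U)<1$, then $K$ has a regular orbit on $v+U$.
\end{lemma}

\begin{proof}
Each $P$ fixes at most $|C_U(P)|\leq\prod_i|C_{W_i}(P)|$ points of $v+U$, so some point is fixed by no $P$.
\end{proof}

\begin{lemma}\label{estimates}
Let $V$ be a faithful $\F_pG$-module whose composition factors include those in some row of Table~$\ref{tab:Q}$. Then $Q(G,V)<1$, so $b(G,V)=1$.
\end{lemma}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}\centering\small
\begin{tabular}{lllll}
\hline
$G$&$p$&Factors&Bound for $Q(G,V)$&Less than\\ \hline
$\M_{11}$&$3$&$5,5,5$&$165/3^6+760/3^9$&$0.27$\\
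&&$5,10$ or $10,10$&$165/3^6+760/3^8$&$0.35$\\
$2.\M_{12}$&$3$&$10,10$&$990/3^8+6304/3^{10}+1/3^6$&$0.26$\\
&&$6$, faithful $10$&$990/3^8+2200/3^8+4104/3^{12}+1/3^6$&$0.50$\\
&&$6$, unfaithful $10$&$495/3^6+495/3^8+2200/3^9$&\\
&&&\quad${}+4104/3^{12}+1/3^6$&$0.88$\\
$3.\M_{22}$&$2$&three, each $10$ or $12$&$1155/2^{12}+69840/2^{18}+1/2^{12}$&$0.55$\\
$\M_{22}{:}2$&$2$&$10,10,10$&$1155/2^{12}+330/2^9+1386/2^{15}$&\\
&&&\quad${}+6160/2^{18}+51360/2^{24}$&$0.996$\\
$\M_{24}$&$2$&$11,11,11,11$&$43263/2^{16}+356224/2^{24}+|T|/2^{32}$&$0.74$\\
$2.\J_2$&$11$&$6,6$&$910/11^4+|T|/11^6$&$0.41$\\ \hline
\end{tabular}
\caption{Bounds for $Q(G,V)$; factors are specified only by dimension}\label{tab:Q}
\end{table}

\begin{proof}
In each term, the numerator bounds a number of subgroups of prime order, and the exponent is a lower bound for the sum of the codimensions of their fixed spaces on the listed factors. The terms are arranged by increasing order of subgroup. A final term with numerator $1$ accounts for $Z(G)$, which acts non-trivially on some factor. For $2.\J_2$, the first term accounts for the $630$ non-central involutions and the $280$ subgroups of type 3A.

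The codimensions come from \eqref{codim} and, for $p'$-elements, from Brauer characters, together with the following remarks. The $990$ non-central involutions of $2.\M_{12}$ form two classes of equal size. They have codimensions $2$ and $4$ on a $6$, respectively $6$ and $4$ on a faithful $10$, and $4$ on an unfaithful $10$. An unfaithful $10$ is the heart of a permutation module of degree $12$. Elements of order $3$ have cycle type $1^33^3$ or $3^4$, and so have codimension at least $6$ on it. Finally, an element of class 2C in $\M_{22}{:}2$ inverts an element of order $11$, which has no non-zero fixed vector, so it has codimension at least $5$.
\end{proof}

\begin{lemma}\label{M23}
If an $\F_2\M_{23}$-module $V$ has at least three composition factors of dimension $11$, then $b(\M_{23},V)=1$.
\end{lemma}

\begin{proof}
Passing to a submodule, we may assume that $V/U$ is such a factor and that $U$ has two more. Choose $v+U$ with stabiliser $K=\M_{11}$ if $V/U\cong\C$, and $K=2^4{:}(3\times A_5){:}2\cong\mathrm{A\Gamma L}_2(4)$ if $V/U\cong\D$. These groups have respectively $165$ and $195$ involutions, and $760$ and $352$ subgroups of odd prime order. By \eqref{codim}, $Q(K,U)\leq195/2^8+760/2^{12}<1$.
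\end{proof}

\begin{lemma}\label{J2}
Let $G=\J_2$ or $\J_2{:}2$. If $V$ is an $\F_2G$-module with $\ell(V)\geq2$ whose non-linear composition factors all have dimension $12$, then $b(G,V)=1$.
\end{lemma}

\begin{proof}
The $12$-dimensional module $W$ is a self-dual $6$-dimensional $\F_4T$-module, on which the elements of $G\setminus T$ are semilinear but not linear. Take a maximal subgroup $A_4\times L$ of $T$, where $L\cong A_5$ and $A_4=E{:}\langle x\rangle$ with $E\cong2^2$. The element $x$ lies in class 3A and has no non-zero fixed vector, and $A_4$ lies in another subgroup $A_5$. By \cite[Theorem 8.2]{Hig}, $W$ is therefore a direct sum of natural modules for this $A_5\cong\mathrm{SL}_2(4)$. So for each $1\neq a\in E$,
\[
W_0:=C_W(E)=C_W(a)=[W,a]=W_0^\perp,
\]
and $W$ is free over $\langle a\rangle$. Hence $W_0\cong W/W_0\cong W_0^*$ as $L$-modules. The $\F_4L$-composition factors of $W$ have dimensions $1,1,2,2$, so $W_0=\Lambda\oplus N$, where $\Lambda$ is trivial and $N$ is a natural module. Put $W_1:=[W,L]+W_0$. Then $a-1$ induces a bijection $W/W_1\to W_0/N$ for $1\neq a\in E$.

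Fix $0\neq w\in\Lambda$. The stabiliser of $\Lambda$ in $T$ is $A_4\times L$, so $T_w=E\times L$. Thus $G_w$ preserves $N$, $W_0$ and $W_1$.

Passing to a section, assume that $W\leq U\leq V$, where $V/U\cong W$ and $T$ is trivial on $U/W$. Choose $v\in[V,x]$ mapping to $w$ in $V/U$, and let $H\leq G_w$ be the stabiliser of $A:=v+W$. Since $L$ is perfect, $H\cap T=E_0\times L$ for some $E_0\leq E$.

We claim that $E_0$ fixes a point $v_0\in A$. By freeness, this holds if $|E_0|\leq2$. Suppose that $E_0=E$, and let $X:=W+\langle v,vx\rangle$. Again by freeness, $[X,a]=W_0$ for $1\neq a\in E$. So commutation defines an $x$-equivariant homomorphism $X\to\Hom(E,W_0)$. Since $X=[X,x]$, its image lies in $[\Hom(E,W_0),x]$. This group has order $2^6$, as does the image of $W$. Hence the kernel meets $A$, proving the claim.

Now $E_0\times L$ fixes all four points of $A/W_1$. The elements of $H\setminus T$, if any, induce a single affine map with non-trivial linear part, which fixes at most two of them. So there is a coset $A_1\neq v_0+W_1$ with stabiliser $E_0\times L$. By the bijections above, $E_0$ acts semiregularly on $A_1/N$.

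On the $16$ points of $A_1/W_0$, the group $E_0$ acts trivially, and $L$ acts affinely with linear part $N$. A subgroup of order $3$ in $L$ fixes a unique point, whose stabiliser in $L$ is $S_3$ or $L$. In the latter case the other points have stabiliser $2^2$. So we can choose a point whose stabiliser $J$ in $L$ is $S_3$ or $2^2$. Take a coset of $N$ above this point. Its stabiliser meets $E_0$ trivially, and so embeds in $J$. Each involution in this stabiliser fixes at most $4$ of the $16$ vectors of the coset, and a subgroup of order $3$ fixes one. As $3\cdot4+1<16$, some vector has trivial stabiliser.
\end{proof}

\section{Sums of Golay code modules}\label{s:golay}

\begin{lemma}\label{pairs}
Let $G$ be quasisimple, and let $W_1$ and $W_2$ be non-linear irreducible $\F_pG$-modules with $b(W_1)=b(W_2)=3$. Then $G$ has no regular orbit on $W_1\oplus W_2$.
\end{lemma}

\begin{proof}
We may assume that the sum is faithful and $W_1\not\cong W_2$. For $\M_{23}$ and $\M_{24}$ we have $2^{22}<|G|$. For $\M_{22}$ and $2.\M_{12}$ we have $W_2\cong W_1^*$, and we may take $W_1$ to be the Golay code module, whose longest orbit has length $616$ or $440$ respectively. The pairing is invariant, so orbits on the sum have length at most $616\cdot2^9$ or $440\cdot3^5$, which is less than $|G|$.

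There remains $G=3.\M_{22}\leq\mathrm{SU}_6(2)$, with $\dim W_1=12$ and $\dim W_2=10$. A non-isotropic vector of $W_1$ has stabiliser $L_2(11)$. This group acts on $W_2$ as on the even subsets of an $11$-set, so its orbits have length at most $462<660$.

Some orbit on the $693$ isotropic points has odd length, so its stabiliser in $\M_{22}$ is $2^4{:}A_6$ or $2^4{:}S_5$. The first has perfect preimage in $G$ and so fixes no point. Hence this orbit has length $231$, and the others have length at most $462$. Orbits on $W_2$ have length at most $770$, and $3\cdot462\cdot770<|G|$.
\end{proof}

\begin{lemma}\label{M11}
The group $\M_{11}$ has no regular orbit on $\C_3\oplus\D_3$.
\end{lemma}

\begin{proof}
A vector of $\D_3$ has a representative supported on two coordinates, say $1$ and $2$. Their pointwise stabiliser is $3^2{:}Q_8$, whose derived group $K=3^2{:}2$ fixes both basis vectors. It suffices to show that $K_c\neq1$ for every non-zero $c\in\C_3$.

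In the action of degree $12$, each of the four subgroups of order $3$ in $K$ is normal in $K$ and fixes three points. These triples are disjoint, since $9\nmid|L_2(11)|$. So the $K$-orbits on ordered pairs of points have length at most $9$, and $K_c\neq1$ if $c$ has weight $6$.

A word $c$ of weight $9$ is determined up to sign by its two zero coordinates. If these are $1$ and $2$, then $O_3(K)$ fixes $c$. Otherwise, since $K$ acts on the other nine coordinates as the maps $y\mapsto\pm y+a$ of $\F_3^2$, some involution of $K$ stabilises the pair. This involution fixes a non-zero entry of $c$ in position $1$ or $2$, so it fixes $c$.
\end{proof}

\begin{lemma}\label{M24}
The group $G=\M_{24}$ has no regular orbit on $\C\oplus\C\oplus\D$ or on $\C\oplus\D\oplus\D$.
\end{lemma}

\begin{proof}
Let $d$ be a sextet, displayed as the six columns of the Miracle Octad Generator. Its stabiliser is $X=\Hex{:}Y$, of order $138240$, where $\Hex$ is the hexacode and $Y=3.S_6$ stabilises the top row. Let $\Pi$ be the space of sets of columns modulo complementation, whose elements we call partitions. Taking the score and the top row of a codeword gives a $Y$-isomorphism $\C\to\Hex\oplus\Pi$, and $(c,d)$ is the parity of the partition of $c$. Dually, $\D\cong\Hex^*\oplus\Pi^*$. Here $\Pi^*$ consists of the even sets of columns, each of which has the same stabiliser as the corresponding partition.

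(i) \emph{If $(c,d)=1$, then $X_c$ has no regular orbit on $\C$ or $\D$.} After translating by $\Hex$, we may assume that $c$ has score $0$. Then $X_c$ contains the stabiliser in $Y$ of an odd partition $\rho$. Given $h$ in $\Hex$ or $\Hex^*$, and $\pi\in\Pi$, we need a non-trivial element of $Y$ fixing $\rho$, $\pi$ and $h$.

If $h=0$, we use $O_3(Y)$. Otherwise the $Y$-orbit of $h$ has length $18$ or $45$, so $Y_h$ maps isomorphically onto a subgroup of index $6$ or $15$ in $S_6$. The stabiliser of $(\rho,\pi)$ in $S_6$ either has order greater than $15$, or is conjugate to $S_2\times S_3$ or to $\langle(12),(13)(24)(56)\rangle\cong D_8$. On duads and on synthemes, the last two groups have orbits of length at most $9$ and $4$ respectively. Hence this stabiliser has no regular orbit in any transitive action of $S_6$ of degree $6$ or $15$. This proves (i).

(ii) \emph{If $(c,d)=0$, then $|c^X|\leq360$.} On such vectors, the weight of the score is $X$-invariant. There are $16$ with weight $0$ and $288$ with weight $6$. Of the $720$ with weight $4$, exactly half are octads.

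Now suppose that $(c,c',d)\in\C\oplus\C\oplus\D$ has trivial stabiliser. Clearly $d\neq0$. If $d$ is a duad, then $G_d=\M_{22}{:}2$ has orbits of length at most $672$ on $\C$, and $672^2<|G_d|$. So $d$ is a sextet, and (i) and (ii) give $138240\leq360^2$, a contradiction.

Suppose instead that $(c,d,d')\in\C\oplus\D\oplus\D$ has trivial stabiliser. Since $1288\cdot276^2<|G|$, we may assume that $d$ is a sextet. By (i) and (ii), $(c,d)=0$ and the $X$-orbit of $d'$ has length at least $384$. The $X$-orbits on sextets have lengths $1$, $90$, $240$ and $1440$. So $d'$ is a sextet in the last of these, and $L:=G_d\cap G_{d'}$ has order $96$. By (i) again, $(c,d')=0$. If $c$ is a pair of dodecads, then $\{d,d'\}$ is a base for $G_c=\M_{12}{:}2$ on the $10$-dimensional module $c^\perp$, contrary to Table~\ref{tab:irr}. Thus $c$ is an octad, and $|c^L|=96$.

The tetrads $S_i$ of $d$ and $T_j$ of $d'$ can be numbered so that $|S_i\cap T_j|$ is $2$ if $i=j\leq4$, is $1$ if exactly one of $i,j$ is at most $4$, and is $0$ otherwise. The group $L$ preserves $\{S_5,S_6\}$ and $O:=\bigcup_{i\leq4}(S_i\cap T_i)$. Of the octads orthogonal to $d$, there are $15$ which are unions of two $S_i$. The rest miss two $S_i$ and meet the others in two points each, and there are $24$ for each missed pair. Unless this pair is $\{S_5,S_6\}$, exactly $12$ of the $24$ are orthogonal to $d'$. To see this, add $S_i+S_j$, where $i\leq4<j$ and neither tetrad is missed; this changes the pairing with $d'$.

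So the octads orthogonal to $d$ and $d'$ fall into $L$-invariant sets of sizes at most $15$, $24$, $72$ and $96$. The last consists of those missing some $S_k$ with $k\leq4$ and one of $S_5,S_6$, and it must equal $c^L$. Now $c$ meets $S_5\cup S_6$ in two points, lying in $T_i$ and $T_j$, say. For $m\leq4$, it follows that $|c\cap S_m\cap T_m|$ is odd precisely when $m\in\{i,j\}$. Write $\{1,2,3,4\}=\{i,j,k,l\}$. Then $c$ and $c+S_i+S_l$ both lie in $c^L$, but they meet $O$ in $2$ and $4$ points in some order. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{rigid}}\label{s:rigid}

We use amalgams, as in \cite[\S4]{FMOW}, in the following standard form.

\begin{lemma}\label{amalgam}
If $G=\langle A,B\rangle$ and $\Ext^1_A(W,X)=\Ext^1_B(W,X)=0$, then $\Ext^1_G(W,X)$ embeds in $\Hom_{A\cap B}(W,X)/(\Hom_A(W,X)+\Hom_B(W,X))$.
\end{lemma}

\begin{proof}
Send an extension to the difference of an $A$-splitting and a $B$-splitting. If the image is zero, then some $A$-splitting is also a $B$-splitting.
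\end{proof}

\begin{lemma}\label{ext}
Let $(G,W)$ be $(\M_{11},\C_3)$ or $(\M_{24},\D)$, or one of the three cases of dimension $24$ in Theorem~$\ref{rigid}$. Then $\Ext^1_G(W,X)=0$ for $X\in\{W,\F_p\}$. Moreover, $H^1(\M_{23},\C)=H^1(\M_{23},\D)=0$.
\end{lemma}

\begin{proof}
In each case we apply Lemma~\ref{amalgam}.

(i) For $\M_{11}$, let $A$ and $B$ be two subgroups $L_2(11)$, so that $A\cap B\cong A_5$. Their module $W$ lies in a non-principal block whose Brauer tree has two edges and no exceptional vertex. Hence $\Ext^1_A(W,X)=\Ext^1_B(W,X)=0$. The group $A\cap B$ has composition factors of dimensions $4$ and $1$ on $W$, and it fixes no non-zero vector of $\D_3$. Thus $\Hom_{A\cap B}(W,\F_3)=0$ and $\End_{A\cap B}(W)=\F_3$.

(ii) For $\M_{24}$, let $A$ and $B$ be the stabilisers of the two points of a duad $d$, and let $M:=A\cap B=\M_{22}$. Put $\D_0:=\D/\langle d\rangle$.

We first show that $H^1(M,\D_0)=0$. Otherwise $M$ acts without a fixed point on an affine space $\Omega$ over $\D_0$. For the maximal subgroups $A_7$ (two classes) and $L_2(11)$, the composition factors of $\D_0$ lie outside the principal block, so each of them fixes a point. Hence the orbits on $\Omega$ have lengths $176$, $176$ and $672$, and the permutation character has no constituent of degree $99$. On the other hand, the perfect maximal subgroup $2^3{:}L_3(2)$ fixes an octad in $\D_0^*$, and so fixes a non-constant affine function $\varphi\colon\Omega\to\F_2$. The $330$ images of $(-1)^\varphi$ are linearly independent over $\mathbb{C}$. The permutation character of degree $330$ has a constituent of degree $99$, a contradiction.

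Thus $H^1(M,X)=0$. In an extension of $A$-modules with submodule $X$ and quotient $\D$, the vector $d$ therefore lifts to a vector fixed by $M$. This gives a homomorphism from the permutation module $\F_2^{23}$ to the extension. The even-weight submodule has composition factors $\D$ and $\C$, so its image is a complement to $X$. Hence $\Ext^1_A(\D,X)=0$, and likewise for $B$. As $M$ fixes no non-zero vector of $\C$, we have $\Hom_M(\D,\F_2)=0$ and $\End_M(\D)=\F_2$, as required.

This argument also gives $H^1(A,\C)\cong\Ext^1_A(\D,\F_2)=0$. Since $|A:M|$ is odd, $H^1(A,\D)=0$ too.

(iii) The following facts are given in the proofs of \cite[Lemmas 4.1 and 4.2]{FMOW}. The group $2.\Co_1$ is generated by two subgroups $2^{12}{:}\M_{24}$, and $\Co_1$ is generated by $A=3^6{:}2.\M_{12}$ and $B=3.\Suz{:}2$. In each case the intersection is absolutely irreducible on $W$. Furthermore, $W$ has no non-split self-extension for $2^{12}{:}\M_{24}$ or for $B$.

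For $A$, the module $W\otimes\F_4$ is induced from a linear character of $3^6{:}\M_{11}$ and is multiplicity-free on $3^6$. So $\Ext^1_A(W,W)\otimes\F_4\cong H^1(3^6{:}\M_{11},\F_4)=0$. Each of these subgroups has a normal $p'$-subgroup with no non-zero fixed vector on $W$, so $\Ext^1(W,\F_p)$ also vanishes for it. This deals with $2.\Co_1$ and $\Co_1$. The result for $3.\Suz$ follows from that for $B$ by Shapiro's lemma, since $W$ induces to $W\oplus W$.
\end{proof}

\begin{lemma}\label{McL}
Let $W$ be the $22$-dimensional irreducible $\F_2M$-module, where $M=\McL$, and let $H=U_4(3)\leq M$. Then $W|_H$ is uniserial with factors $1,20,1$, and $\Ext^1_M(W,W)=H^1(M,W)=0$.
\end{lemma}

\begin{proof}
The permutation module $P$ on the $275$ cosets of $H$ has composition factors $1,22,22,230$, and $\dim\End_M(P)=3$. No quotient $P/P_1$ has composition factors exactly $W,W$. For otherwise $P=P_1\oplus P_1^\perp$, and each summand has an endomorphism ring of dimension at least $2$. In particular, $\dim C_W(H)\leq1$. Since $W|_H$ is self-dual with factors $1,1,20$ and $H$ is perfect, it is uniserial as stated.

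Let $Y$ be the factor of dimension $20$. The group $H$ is generated by parabolic subgroups $H_1=3^4{:}A_6$ and $H_2=3^{1+4}{:}4S_4$ sharing a Sylow $3$-subgroup. The Brauer character shows that $C_Y(O_3(H_1))=0$ and that $Y_2:=C_Y(O_3(H_2))$ has dimension $2$; so $H_2$ induces $S_3$ on $Y_2$. Thus $H^1(H_1,Y)=0$ and $C_Y(H_1\cap H_2)=0$. It follows that $H^1(H,Y)$ embeds in
\[
H^1(H_2,Y)\cong H^1(4S_4,Y_2)\cong\Hom_{S_3}(O_2(4S_4),Y_2),
\]
which has dimension at most $1$. As $W/C_W(H)$ is non-split, $H^1(H,W/C_W(H))=0$, and so $H^1(H,W)=0$. The index of $H$ is odd, so $H^1(M,W)=0$.

Finally, in a self-extension of $W$, the non-zero $H$-fixed vector of the quotient lifts to an $H$-fixed vector. This generates a quotient of $P$, which must be a proper submodule, and hence a complement.
\end{proof}

\begin{lemma}\label{Co3}
Let $G=\Co_3$, and let $W$ be its $22$-dimensional irreducible $\F_2$-module. If $W\leq U$, where $G$ is trivial on $U/W$ and $C_U(G)=0$, then $\Ext^1_G(W,U)=0$.
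\end{lemma}

\begin{proof}
The group $G$ acts $2$-transitively on its $276$ subgroups $M_i\cong\McL$, and $H_{ij}:=M_i\cap M_j\cong U_4(3)$ for $i\neq j$. By Lemma~\ref{McL}, an extension with submodule $U$ and quotient $W$ has an $M_i$-splitting $s_i$, and $U|_{M_i}$ is the direct sum of $W$ and a trivial module. Let $\iota\colon W\to U$ be the inclusion, and let $\varphi_{ij}$ be the unique non-zero $H_{ij}$-invariant linear form on $W$. Since $W|_{H_{ij}}$ is uniserial with factors $1,20,1$,
\[
s_i+s_j=\varepsilon_{ij}\iota+\varphi_{ij}(\,\cdot\,)u_{ij}
\]
for unique $\varepsilon_{ij}\in\F_2$ and $u_{ij}\in C_U(H_{ij})$.

Let $i,j,k$ be distinct. Adding three such equations and comparing ranks gives
\[
\varphi_{ij}(w)u_{ij}+\varphi_{ik}(w)u_{ik}+\varphi_{jk}(w)u_{jk}=0\quad\text{for all }w\in W.
\]
The three forms are distinct, because $\langle H_{ij},H_{ik}\rangle=M_i$ is irreducible on $W$. So they take the values $1,1,0$ at some $w$, and $u_{ij}=u_{ik}$. All the $u_{ij}$ are therefore equal, so they lie in $C_U(G)=0$. Hence $s_1$ commutes with every $M_i$, and so with $G$.
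\end{proof}

\begin{proof}[Proof of Theorem~$\ref{rigid}$]
Let $V$ be the given module. Dualising if necessary, assume that $W$ is as in Lemma~\ref{ext} or~\ref{Co3}. Since $G$ is perfect, we may factor out $C_V(G)$ and assume that $C_V(G)=0$. We show by induction on $m\geq1$ that $V$ has a submodule $W^m$.

Choose a submodule $U$ maximal subject to having exactly one non-linear composition factor. Then $W\leq U$, the quotient $U/W$ is trivial, and $C_{V/U}(G)=0$. So $V/U$ has a submodule $W^{m-1}$. Its preimage splits over $U$ by Lemma~\ref{ext} or~\ref{Co3}, and hence contains $W^m$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

In the next two lemmas, $V$ is a faithful $\F_pG$-module with $p\nmid|Z(G)|$. We write $\ell:=\ell(V)$ and $\beta:=\beta(V)$.

\begin{lemma}\label{upper}
If $\ell\geq\beta$ and $V$ is not exceptional, then $G$ has a regular orbit on $V$.
\end{lemma}

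\begin{proof}
If $\beta=1$, then some vector has central stabiliser, and Lemma~\ref{centre} applies. So assume that $\beta\geq2$. Every non-linear factor is then listed in Table~\ref{tab:irr} for a quotient of $G$. The kernels of these factors intersect trivially, so the table shows that $(G,p)$ itself is listed.

First suppose that $(G,p)$ does not appear in Table~\ref{tab:Q}. Then all non-linear factors are faithful and have base size $\beta$. Choose $\beta$ of them, say $W_1,\dots,W_\beta$. Unless they are among the exceptions in Lemma~\ref{known}, the inequality of arithmetic and geometric means gives
\begin{equation}\label{mean}
Q(G,V)\leq\frac1\beta\sum_{i=1}^\beta\sum_gf_{W_i}(g)^\beta<1,
\end{equation}
and Lemma~\ref{count} applies. The exceptions are covered by Lemmas~\ref{M23} and~\ref{J2} and by Theorem~\ref{rigid}. In the latter cases the non-linear factors are isomorphic to a single module $W$, and $G$ has a regular orbit on the section $W^\ell$.

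Now suppose that $(G,p)$ appears in Table~\ref{tab:Q}. Lemma~\ref{estimates} leaves three cases. If $G=2.\M_{12}$ and all non-linear factors have dimension $6$, then \eqref{mean} holds. Otherwise $G=\M_{11}$ with two factors of dimension $5$, or $G=\M_{24}$ with three of dimension $11$. These factors are isomorphic, since $V$ is not exceptional, so Theorem~\ref{rigid} applies.
\end{proof}

\begin{lemma}\label{lower}
Suppose that $\ell<\beta$. Then $G$ has no regular orbit on $V$ in each of the following cases: $V$ is completely reducible; $(\ell,\beta)=(1,3)$; or $(T,p)$ is not listed in \eqref{seven}.
\end{lemma}

\begin{proof}
By Clifford's theorem and Table~\ref{tab:irr}, each listed module restricts to $G'$ either as an irreducible module with the same base size, or as a sum of two irreducible modules of base size $3$. The latter occurs only for modules of base size $2$, and only for groups having no module of base size $3$. So the hypotheses pass to $G'$, and we may assume that $G$ is quasisimple. The completely reducible case now follows from Lemma~\ref{pairs} if $\ell=2$, and is clear if $\ell=1$.

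For the other cases, suppose that $v$ has trivial stabiliser. Since $G$ is perfect, $A:=[V,G]$ has no trivial quotient. Hence $A$ has a submodule $B$ such that $W:=A/B$ is non-linear and irreducible. For the same reason, $A$ has at most $\sum_i\dim H^1(G,W_i^*)$ trivial composition factors, where the $W_i$ are its non-linear factors. Let $K$ be the stabiliser of $v+B$. Then $|G:K|\leq|W|$ and $|K|\leq|B|$.

(i) Suppose that $\ell=1$. If $Z(G)\neq1$, then $V=[V,Z(G)]\oplus C_V(Z(G))$ is completely reducible, so assume that $G$ is simple. Now $B$ is trivial, and $k\mapsto vk-v$ embeds $K$ in $B$. Thus $K$ is an elementary abelian $p$-group. If $\beta=3$, this is impossible because the $p'$-part of $|G|$ exceeds $|W|$.

Let $\beta=2$. We have $|G|\leq p^m|W|$, where $m$ is the $p$-rank of $G$. By \cite[Table 5.6.1]{GLS}, the groups $\M_{11}$, $\J_2$, $\HS$, $\McL$, $\Ru$, $\Co_3$ have $2$-ranks $2,4,4,4,6,4$, and $\Co_2$ has $3$-rank $4$. The inequality fails in all of these cases.

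There remains $(G,p)=(\Co_3,3)$. Here $W$ is self-dual and $W|_{\M_{23}}$ is a direct summand of $\F_3^{23}$, so $H^1(\M_{23},W)=0$. An element of order $11$ in $\M_{23}$ commutes with an involution of $G$, and so lies in two conjugates of this maximal subgroup. Its fixed space on $W$ has dimension $2$, so $\dim H^1(G,W)\leq2$ by Lemma~\ref{amalgam}. Hence $|A|\leq3^{24}<|G|$, a contradiction.

(ii) Suppose that $\ell=2$, so that $G$ is $2.\Suz$, $\M_{23}$, $\Co_1$ or $\Co_2$. In the first three cases $A$ has no trivial factor, by the action of the centre or by Lemma~\ref{ext}. Then $|A|$ is $3^{24}$, $2^{22}$ or $2^{48}$ respectively, which is less than $|G|$.

Let $G=\Co_2$. Two conjugates of its maximal subgroup $\McL$ meet in $U_4(3)$, so $\dim H^1(G,W)\leq1$ by Lemmas~\ref{amalgam} and~\ref{McL}. Hence $|B|\leq2^{24}$. Suppose that $G$ fixes a point of the affine space $(v+A)/B$. Then the invariant quadratic form on $W$ gives $|G|\leq(2^{21}+2^{10})2^{24}$, which is false.

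So this affine space represents the unique non-zero cohomology class. If $x$ is the minimal vector of the Leech lattice $\Lambda$ fixed by $G$, then the space consists of the elements of $\Lambda/(2\Lambda+\mathbb{Z}x)$ having odd inner product with $x$. It has two orbits, of lengths $47104$ and $4147200$, so $K$ is $\McL$ or $\M_{23}$. But $|\McL|>|B|$. Also $\M_{23}$ has no regular orbit on $\langle v\rangle+B$ by the case already treated, since its non-linear factors are $\C$ and $\D$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
We have $\ell(V^k)=k\ell(V)$ and $\beta(V^k)=\beta(V)$, and $V^k$ is not exceptional for $k\geq2$. So $b(G,V)\leq\mu(V)$ by Lemma~\ref{upper}.

Suppose that $V$ is completely reducible or that $(T,p)$ is not in \eqref{seven}. If $V$ is exceptional, then equality holds by Lemmas~\ref{M11} and~\ref{M24}. Otherwise it holds by Lemma~\ref{lower}, applied to $V^k$ for $1\leq k<\mu(V)$.

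Finally, if $\mu(V)=3$, then $b(G,V)\geq2$ by Lemma~\ref{lower}. Thus $b(G,V)\geq\mu(V)-1$ in every case.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
Over an infinite field, $V$ is not a finite union of proper subspaces, so there is a regular orbit. By restriction of scalars we may therefore take $F=\F_p$. By Theorem~\ref{main}, it remains to prove (1) when $P:=O_p(G)\neq1$.

Let $P=\langle y\rangle$, let $z\in P$ have order $p$, and put $N:=C_V(z)+[V,P]$. Then $N\neq V$, since otherwise $V(z-1)=V(z-1)(y-1)$, whereas $y-1$ is nilpotent and $V(z-1)\neq0$. By Lemma~\ref{centre}, it suffices to find three vectors, not all in $N$, whose pointwise stabiliser is central. This is immediate if $\beta(V)\leq2$, or if $V/N$ has a non-linear composition factor, so assume otherwise.

Each $V(y-1)^i/V(y-1)^{i+1}$ is a quotient of $\overline V:=V/[V,P]$, so $\overline V$ has a non-linear factor $W$. We may write $W=A/B$ with $[V,P]\leq B\leq A\leq N$, and $b(W)=3$. Choose $v\notin N$, and consider the action of the stabiliser of $v+A$ on $(v+A)/B$. An element acting trivially on $W$ is central and induces a translation. Since $P$ acts trivially, this translation has $p'$-order, so it is trivial. The induced affine group therefore embeds in the group $G_0$ induced by $G$ on $W$.

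If $T\neq\Co_1$, then $Q(G_0,W^3)<1$ by Lemmas~\ref{known} and~\ref{estimates}, and counting as in Lemma~\ref{count} gives three suitable vectors in $v+A$. If $T=\Co_1$, then $\overline V$ is completely reducible by Lemma~\ref{ext}. In this case, take a base of size $3$ in the image of $N$, add to one of its vectors a non-zero vector from an invariant complement, and lift to $V$.
\end{proof}

\end{document}
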